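\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\Gb}{\overline{G}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A sharp Nordhaus-Gaddum inequality for the spectral radius and the $k$th eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_1(G)\geq\cdots\geq\mu_n(G)$ be the adjacency eigenvalues of a graph $G$ of order $n$, and let $\Gb$ be its complement. We prove that if $\mu_k(\Gb)\geq0$, then
\[
k\,\mu_k(\Gb)\bigl(\mu_k(\Gb)+1\bigr)\leq\bigl(n-1-\mu_1(G)\bigr)\bigl(\mu_1(G)+\mu_k(\Gb)+1\bigr).
\]
Equality holds whenever $\Gb$ consists of $k$ equal cliques and any number of isolated vertices. It follows that for all $n\geq k\geq1$,
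\[
\mu_1(G)+\mu_k(\Gb)<\frac{4k}{4k-1}\,n-1.
\]
This extends Terpai's theorem to every eigenvalue and proves a conjecture of Agarwal et al. For $k\geq2$ and large $n$ we find the exact maximum and all extremal graphs. We also disprove two related conjectures of Brooks, Linz and Lu.
\end{abstract}

\section{Introduction}

A \emph{Nordhaus-Gaddum problem} asks for the extreme values of the sum of a parameter of a graph $G$ and a parameter of its complement $\Gb$; see \cite{NoGa56} and the survey \cite{AoHa13}. Write $\mu_1(G)\geq\cdots\geq\mu_n(G)$ for the adjacency eigenvalues of a graph of order $n$. The basic spectral problem of this type is the following.\medskip

\emph{Given $i$ and $j$, find}
\[
f_{i,j}(n)=\max\bigl\{\mu_i(G)+\mu_j(\Gb):v(G)=n\bigr\}.
\]

Nikiforov \cite{Nik06} showed that $f_{i,j}(n)/n$ always converges. The study of $f_{1,1}(n)$ goes back to Nosal \cite{Nos70}. Nikiforov \cite{Nik07} conjectured that $f_{1,1}(n)=4n/3+O(1)$, and after progress by Csikv\'ari \cite{Csi09}, Terpai \cite{Ter11} proved that $f_{1,1}(n)\leq4n/3-1$. The exact value was found by Liu \cite{Liu24} for large $n$ and by Cheng and Weng \cite{ChWe25} for all $n$.

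For the other eigenvalues, Nikiforov and Yuan \cite{NiYu14} proved that $f_{k,k}(n)\leq n/\sqrt{2(k-1)}-1$ if $k\geq2$ and $n\geq15(k-1)$. They showed that the main term is correct when $k-1$ is a power of $2$; more values of $k$ were added in \cite{Nik15}. They also asked what happens for general $k$, and what the true additive constant is.

The same questions for $i\neq j$ were recently taken up by Agarwal et al.\ \cite{Aga26}. They proved that $f_{1,2}(n)\leq8n/7-1$, and in general that
\[
\frac{4k}{4k-1}\leq\lim_{n\to\infty}\frac{f_{1,k}(n)}{n}\leq\frac{k+\sqrt{k(4k-1)}}{3k-1}.
\]
They conjectured that the lower bound is the truth for every $k$.

In this paper we determine $f_{1,k}(n)$ exactly for every $k\geq2$ and all large $n$. Our main result is an inequality with no restriction on $k$ or $n$.

\begin{theorem}
\label{main}If $n\geq k\geq1$ and $G$ is a graph of order $n$ with $\mu_k(\Gb)\geq0$, then
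\begin{equation}
k\,\mu_k(\Gb)\bigl(\mu_k(\Gb)+1\bigr)\leq\bigl(n-1-\mu_1(G)\bigr)\bigl(\mu_1(G)+\mu_k(\Gb)+1\bigr).\label{in}
\end{equation}
\end{theorem}

For positive integers with $ks\leq n$, let $K_{n,k,s}$ be the graph whose complement consists of $k$ disjoint copies of $K_s$ and $n-ks$ isolated vertices. Each of these graphs gives equality in (\ref{in}). Thus Theorem \ref{main} solves an extremal problem with three free parameters.

\begin{corollary}
\label{cor}Let $k$ and $s$ be positive integers and $n\geq ks$. If $G$ is a graph of order $n$ with $\mu_k(\Gb)\geq s-1$, then $\mu_1(G)\leq\mu_1(K_{n,k,s})$.
\end{corollary}

Optimizing (\ref{in}) gives both the main term and the additive constant of $f_{1,k}(n)$.

\begin{theorem}
\label{ng}If $n\geq k\geq1$, then
\[
f_{1,k}(n)\leq\frac{k}{4k-1}\Bigl(2n-1+\sqrt{(2n-1)^2+4k-1}\Bigr)-1<\frac{4k}{4k-1}\,n-1.
\]
Moreover, for each fixed $k$,
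\[
f_{1,k}(n)=\frac{4k}{4k-1}\,n-\frac{6k-1}{4k-1}+O(1/n).
\]
\end{theorem}

The conjecture in \cite{Aga26} is stated for graphs with loops, and that form follows from Theorem \ref{ng} by taking blow-ups. For large $n$ we can remove the error term.

\begin{theorem}
\label{exact}For every $k\geq2$ there is an $n_0$ with the following property. A graph $G$ of order $n\geq n_0$ satisfies $\mu_1(G)+\mu_k(\Gb)=f_{1,k}(n)$ if and only if $G=K_{n,k,s}$ for an integer $s$ with
\[
\frac{2n-1}{4k-1}\leq s\leq\frac{2n-1}{4k-1}+1.
\]
\end{theorem}

Let us explain what changes at $k=3$. Let $A$ be the adjacency matrix of $\Gb$. Agarwal et al.\ prove a homogeneous form of (\ref{in}) whenever there are $k$ nonzero nonnegative vectors with disjoint supports satisfying $Ay\geq\mu_k(\Gb)y$. For $k\leq2$ such vectors always exist. For larger $k$ they need not: they force $\mu_k(\Gb)\leq n/k$, while $\mu_k$ can be of order $n/\sqrt k$, see \cite{Nik15}. We keep their use of the Perron vector of $G$, but replace the $k$ vectors by a single one, the largest vector with entries in $[0,1]$ satisfying the same inequality. The key step, Theorem \ref{count}, bounds the number of large eigenvalues in terms of this vector.

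One might expect $k+1$ equal cliques to solve the next problem, that of $f_{2,k+1}(n)$, in a similar way. They lead to the constant $(k+1)/(2k+1)$. Brooks, Linz and Lu \cite{BLL24} conjectured that this constant is optimal for the closely related gaps $\mu_2-\mu_{n-k+1}$ and $\mu_{k+1}-\mu_n$. In fact it never is.

\begin{theorem}
\label{lower}For every $k\geq2$ there is a constant $c>(k+1)/(2k+1)$ and there are infinitely many graphs $G$ such that, with $n=v(G)$, each of
\[
\mu_2(G)+\mu_{k+1}(\Gb),\qquad\mu_2(G)-\mu_{n-k+1}(G),\qquad\mu_{k+1}(\Gb)-\mu_n(\Gb)
\]
is at least $cn-2$.
\end{theorem}

\section{Proofs}

We write $\jj$ for the all-ones vector, $J$ for the all-ones matrix, and $\Sigma X$ for the sum of the entries of a vector or matrix $X$. Inequalities between vectors are entrywise.

\subsection{Two preliminary bounds}

The first lemma is not new. It follows from Fajtlowicz's conjecture on energy and independence number, which to our knowledge was proved by Kumar and Pragada \cite{KuPr26}. For completeness we include a proof, following their idea of deleting a closed neighborhood.

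\begin{lemma}
\label{energy}The sum of the positive eigenvalues of a graph is at least the number of its negative eigenvalues.
\end{lemma}

\begin{proof}
Write $\mathcal E(F)$ for the sum of the positive eigenvalues of a graph $F$, and $\alpha(F)$ for its independence number. By interlacing, $F$ has at most $v(F)-\alpha(F)$ negative eigenvalues. We prove that $\mathcal E(F)\geq v(F)-\alpha(F)$ by induction on $v(F)$. We may assume that $F$ has no isolated vertices.

Write the adjacency matrix as $P-Q$, where $P,Q$ are positive semidefinite and $PQ=0$. Then $\mathcal E(F)=\tr P$ and $a_v:=P_{vv}=Q_{vv}>0$. Fix a vertex $v$, let $R$ be the set of the other vertices that are not adjacent to $v$, and let $F_v=F[R]$. The matrices with entries $P_{uw}-P_{uv}P_{vw}/a_v$ and $Q_{uw}-Q_{uv}Q_{vw}/a_v$, for $u,w\in R$, are positive semidefinite. Since $P_{uv}=Q_{uv}$ for $u\in R$, their difference is the adjacency matrix of $F_v$. So $\mathcal E(F_v)$ is at most the trace of the first one. Using $(PQ)_{vv}=0$, we get
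\[
\mathcal E(F)-\mathcal E(F_v)\geq a_v+\sum_{u\sim v}a_u+\sum_{u\in R}\frac{P_{uv}^2}{a_v}=\sum_{u\sim v}\Bigl(a_u-\frac{P_{uv}Q_{uv}}{a_v}\Bigr).
\]
Sum this over $v$. For an edge $uv$, put $p=P_{uv}$ and $r=\sqrt{a_ua_v}$. Then $Q_{uv}=p-1$ and $1-r\leq p\leq r$. The edge contributes
\[
(a_u+a_v)\Bigl(1-\frac{p(p-1)}{r^2}\Bigr)\geq2r-\frac{2p(p-1)}{r}=2+\frac{2(r-p)(r+p-1)}{r}\geq2.
\]
Hence some $v$ satisfies $\mathcal E(F)\geq\mathcal E(F_v)+\deg v$. As $\alpha(F_v)\leq\alpha(F)-1$, the induction step follows.
\end{proof}

From now until the proof of Theorem \ref{main} is complete, $G$ is a graph of order $n$ with $\mu_k(\Gb)>0$, and $A$ is the adjacency matrix of $\Gb$. Set
\[
\theta=\mu_k(\Gb),\qquad s=\theta+1,\qquad M=\mu_1(\Gb),\qquad\delta=M-\theta,\qquad\nu=-\mu_n(\Gb).
\]
Here $s$ need not be an integer. Note that $\delta\geq0$ and $1\leq\nu\leq M$.

Let $t$ run over the absolute values of the negative eigenvalues of $\Gb$. Lemma \ref{energy} says that $\sum(t-1)\geq0$, so $\sum t(t-1)\geq\sum(t-1)^2\geq(\nu-1)^2$. Since $2e(\Gb)=\sum_i\mu_i(\Gb)(\mu_i(\Gb)+1)$, we obtain
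\begin{equation}
2e(\Gb)\geq k\theta s+\delta(M+s)+(\nu-1)^2.\label{edges}
\end{equation}

Next set
\[
\rho=\mu_1(G)+1,\qquad D=n-\rho,\qquad\Phi=(\rho+\theta)D-k\theta s.
\]
Inequality (\ref{in}) states that $\Phi\geq0$. Let $x$ be a nonnegative eigenvector of $J-A$ for its largest eigenvalue $\rho$, scaled so that $\Sigma x=\rho$. As in \cite{Aga26}, we work with the deficit $d=\jj-x$. The eigenvalue equation reads
\begin{equation}
\rho d=Ax.\label{eig}
\end{equation}
So $x$ and $d$ are nonnegative, and $\Sigma d=D$. The next lemma refines the trace bound of \cite{Aga26}.

\begin{lemma}
\label{spec}$\Phi\geq\delta(M+s-\nu-D)+(\nu-1)^2-\nu(\theta-D)$.
\end{lemma}

\begin{proof}
By (\ref{eig}), $\rho\jj=(\rho I+A)x$. The matrices $\rho I+A$, $MI-A$ and $A+\nu I$ commute and are positive semidefinite; the first one is the sum of $\rho I-(J-A)$ and $J$. Therefore $\langle x,(MI-A)(A+\nu I)\jj\rangle\geq0$. By (\ref{eig}), this means that
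\[
\langle d,A\jj\rangle\leq M\nu+(M-\nu)D.
\]
Also $\rho D=\langle x,A\jj\rangle=2e(\Gb)-\langle d,A\jj\rangle$. Thus
\[
\Phi\geq2e(\Gb)-k\theta s-M\nu-(\delta-\nu)D,
\]
and it remains to apply (\ref{edges}).
\end{proof}

\subsection{Subsolutions and the number of large eigenvalues}

Call a nonnegative vector $y$ a \emph{subsolution} if $Ay\geq\theta y$. Let $g$ be the entrywise supremum of all subsolutions $y\leq\jj$. Since $A$ is nonnegative, $g$ is itself a subsolution. Set
\[
\gamma=\Sigma g,\qquad z=\jj-g,\qquad q=Ag-\theta g,\qquad H=\{u:g_u=1\},\qquad L=\{u:g_u<1\}.
\]
The set $H$ is nonempty, because a suitable multiple of a Perron vector of $A$ is a subsolution with largest entry $1$.

\begin{lemma}
\label{sub}The vector $q$ is nonnegative and vanishes on $L$. All eigenvalues of the principal submatrix $A_{LL}$ are less than $\theta$. Also $\gamma\geq s$, and if $k\geq2$, then $\gamma\geq2s$.
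\end{lemma}

\begin{proof}
If $q_u>0$ for some $u\in L$, we could increase $g_u$. If $A_{LL}$ had an eigenvalue at least $\theta$, we could add to $g$ a small multiple of a Perron vector of $A_{LL}$. Both contradict the maximality of $g$.

If $y$ is a subsolution with largest entry $y_u=1$, then $\Sigma y\geq1+(Ay)_u\geq s$. So $\gamma\geq s$. Now let $k\geq2$. Take a nonnegative eigenvector for $M$, and an eigenvector $y$ for $\mu_2(\Gb)$ orthogonal to it. If $y$ has entries of both signs, its positive and negative parts are nonzero subsolutions with disjoint supports. Otherwise the two eigenvectors are such a pair, up to sign. Scale each member of the pair to have largest entry $1$. Their sum is at most $g$, so $\gamma\geq2s$.
\end{proof}

The following bound is an equality when $\Gb$ consists of $k$ equal cliques and isolated vertices.

\begin{theorem}
\label{count}Let $B=A+I$. If $\nu<s+1$, then
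\[
(k-1)s^2+(M+1)^2\leq\Sigma(Bg).
\]
Equivalently, $\Sigma q\geq s(ks-\gamma)+\delta(2s+\delta)$.
\end{theorem}

\begin{proof}
By Lemma \ref{sub}, the matrix $sI-B_{LL}=\theta I-A_{LL}$ is positive definite and its inverse has nonnegative entries. Put
\[
Y=(sI-B_{LL})^{-1}B_{LH},\qquad\Gamma=B_{HL}Y,\qquad T=B_{HH}+\Gamma,
\]
with $\Gamma=0$ if $L$ is empty. The entries of $Y$ and $\Gamma$ are nonnegative, and $\Gamma$ is positive semidefinite. Since $Bg=sg$ on $L$, we have $g_L=Y\jj$, and hence $T\jj=(Bg)_H$.

The matrix $T-sI$ is the Schur complement of a negative definite block of $B-sI$. So it has at least $k$ nonnegative eigenvalues, and for every vector $y$,
\begin{equation}
\langle y_H,(T-sI)y_H\rangle\geq\langle y,(B-sI)y\rangle.\label{schur}
\end{equation}

By hypothesis, $sI+B$ is positive definite. Put $C=(sI+B_{HH})^{1/2}$ and
\[
Q=s^2I+C(T-sI)C=B_{HH}^2+C\Gamma C.
\]
The first expression shows that $Q$ has at least $k$ eigenvalues that are at least $s^2$. The second shows that $Q$ is positive semidefinite.

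To bound the largest eigenvalue of $Q$, let $\phi$ be a unit eigenvector of $B$ for $M+1$. For a positive definite matrix $N$ we have $\langle y,N^{-1}y\rangle=\max_w(2\langle y,w\rangle-\langle w,Nw\rangle)$. Restricting $w$ to $H$ gives
\[
\|C^{-1}\phi_H\|^2\leq\langle\phi,(sI+B)^{-1}\phi\rangle=\frac1{2s+\delta}.
\]
By (\ref{schur}), the quadratic form of $Q-s^2I$ is at least $\delta$ on $C^{-1}\phi_H$. Hence $Q$ has an eigenvalue at least $s^2+\delta(2s+\delta)=(M+1)^2$. We conclude that
\[
\tr Q\geq(k-1)s^2+(M+1)^2.
\]

On the other hand, the entries of $B$ are $0$ or $1$. So $\tr B_{HH}^2=\Sigma B_{HH}$, $\tr(B_{HH}\Gamma)\leq\Sigma\Gamma$ and $\tr\Gamma\leq\Sigma Y=\Sigma g_L$. Therefore
\[
\tr Q=\tr B_{HH}^2+\tr(B_{HH}\Gamma)+s\tr\Gamma\leq\Sigma T+s\,\Sigma g_L=\Sigma(Bg).
\]
The second form of the theorem follows from $Bg=sg+q$.
\end{proof}

We now relate $g$ to the Perron vector of $G$. By (\ref{eig}),
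\[
(\rho+\theta)\langle d,g\rangle=\langle x,Ag\rangle+\theta\langle\jj-x,g\rangle=\theta\gamma+\langle x,q\rangle.
\]
Since $D=\langle d,g\rangle+\langle d,z\rangle$, it follows that
\begin{equation}
\Phi=\theta(\gamma-ks)+\langle x,q\rangle+(\rho+\theta)\langle d,z\rangle\geq\theta(\gamma-ks).\label{id}
\end{equation}
This settles the case $\gamma\geq ks$. The next lemma gives bounds in which $\gamma-ks$ has the opposite sign.

\begin{lemma}
\label{key}Suppose that $D<\theta$ and $\nu<s+1$, and let $\tau=\max\{\delta,\nu\}$. Then
\begin{align}
\Phi&\geq ks-\gamma+\delta(2s+\delta)-\langle d,q\rangle+\langle x,Az\rangle,\label{k1}\\
\Phi&\geq ks-\gamma+\delta\Bigl(2s+\delta-\frac{(\theta+\tau)\gamma}{\gamma-D}\Bigr).\label{k2}
\end{align}
\end{lemma}

\begin{proof}
In (\ref{id}) we have $\langle x,q\rangle=\Sigma q-\langle d,q\rangle$ and $(\rho+\theta)\langle d,z\rangle\geq\rho\langle d,z\rangle=\langle x,Az\rangle$. So (\ref{k1}) follows from Theorem \ref{count}.

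To deduce (\ref{k2}), put $X=\langle x,g\rangle$. Then $X\geq\gamma-D>0$ and $\langle x,z\rangle=\rho-X$. Fix a vertex $u$, and set
\[
a=\sum_vA_{uv}x_vg_v\leq X,\qquad b=\sum_vA_{uv}x_vz_v\leq\rho-X.
\]
By (\ref{eig}), $\rho d_u=a+b$ and $\rho x_u=\rho-a-b\geq X-a$. Also $(Az)_u\geq b$. Hence
\[
\rho\bigl(d_uq_u-x_u(Az)_u\bigr)\leq aq_u+b(q_u+a-X).
\]
If $q_u>0$, then $u\in H$, and so $q_u\leq\gamma-\theta\leq X$. Thus in all cases $(X-q_u)(X-a)\geq0$, that is, $q_u+a-X\leq aq_u/X$. The right side of the last display is therefore at most $\rho aq_u/X$. Since $a\leq(Ag)_u$, summing over $u$ gives
\begin{equation}
\langle d,q\rangle-\langle x,Az\rangle\leq\frac{\langle q,Ag\rangle}{\gamma-D}.\label{point}
\end{equation}

Finally, $(MI-A)(A+\tau I)$ is positive semidefinite, and so
\[
0\leq\langle\delta g-q,(\theta+\tau)g+q\rangle=\delta(\theta+\tau)\|g\|^2-(\theta+\tau-\delta)\langle g,q\rangle-\|q\|^2.
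\]
As $\tau\geq\delta$ and $\|g\|^2\leq\gamma$, we get
\[
\langle q,Ag\rangle=\theta\langle g,q\rangle+\|q\|^2\leq\delta(\theta+\tau)\gamma.
\]
Together with (\ref{k1}) and (\ref{point}), this proves (\ref{k2}).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
If $\mu_k(\Gb)=0$, the inequality is trivial. Otherwise we use the notation above, and suppose that $\Phi<0$. By (\ref{id}), $\gamma<ks$. So Lemma \ref{sub} gives $k\geq2$ and $\gamma\geq2s$.

Since the spectral radius is at least the average degree, $\mu_1(G)+M\geq n-1$, that is, $D\leq M$. The bound in Lemma \ref{spec} is an affine function of $D$. Its values at $D=\theta$ and $D=M$ are
\[
\delta(M+1-\nu)+(\nu-1)^2\qquad\text{and}\qquad\delta s+(\nu-1)^2,
\]
and both are nonnegative. Hence $D<\theta$. As $\nu\leq M$, Lemma \ref{spec} now gives
\[
\delta(s-D)+(\nu-1)^2<\nu(\theta-D).
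\]
This implies that $\delta<\nu$ and $\nu-2<\theta-D$. So Lemma \ref{key} applies with $\tau=\nu$. Moreover, using $\gamma\geq2s$,
\[
(\theta+\nu)\gamma\leq(2s-D)\gamma\leq2s(\gamma-D).
\]
Thus (\ref{k2}) yields $\Phi\geq ks-\gamma>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For fixed $\mu\geq0$, the function $t(t+1)/(\mu+t+1)$ increases for $t\geq0$. So (\ref{in}) implies that $\mu=\mu_1(G)$ satisfies
\[
(n-1-\mu)(\mu+s)\geq ks(s-1).
\]
The corresponding quadratic equation is the characteristic equation of the quotient matrix
\[
\begin{pmatrix}(k-1)s&n-ks\\ks&n-ks-1\end{pmatrix}
\]
of $K_{n,k,s}$. Its larger root is $\mu_1(K_{n,k,s})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ng}]
Define
\[
\Psi(y,t)=y(n-y+t)-kt(t+1)=W(y)-k\Bigl(t-\frac{y-k}{2k}\Bigr)^2,
\]
where $W(y)=y(n-y)+(y-k)^2/(4k)$. The quadratic $W$ is concave, and its larger root is
\[
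y^*=\frac{k}{4k-1}\Bigl(2n-1+\sqrt{(2n-1)^2+4k-1}\Bigr).
\]
Since $W(n)\geq0$, we have $y^*\geq n$. Given $G$, let $\theta=\mu_k(\Gb)$ and $y=\mu_1(G)+\theta+1$. If $\theta<0$, then $y<n$. If $\theta\geq0$, Theorem \ref{main} says that $\Psi(y,\theta)\geq0$, so $W(y)\geq0$. In both cases $y\leq y^*$, which is the first inequality. The second holds because $4k-1<8n$.

For an integer $s$ with $1\leq s\leq n/k$, put $y_s=\mu_1(K_{n,k,s})+s$. This is the larger root of $\Psi(\cdot,s-1)$, and $f_{1,k}(n)\geq y_s-1$. Fix $k$, let $n$ be large, and let $s-1$ be an integer nearest to $(y^*-k)/(2k)$. Then $ks\leq n$ and $\Psi(y^*,s-1)\geq-k/4$. Within bounded distance of $y^*$, the derivative of $\Psi(\cdot,s-1)$ is $-n+O(1)$. Hence $y_s=y^*-O(1/n)$. Since $y^*=2k(2n-1)/(4k-1)+O(1/n)$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Fix $k\geq2$ and let $n$ be large; the implied constants depend only on $k$. Let $G$ attain $f_{1,k}(n)$, and put $y=f_{1,k}(n)+1$. By the previous proof, $y=y^*-O(1/n)>n$. So $\mu_k(\Gb)>0$, and we may use the notation of the first two subsections. We have $\Phi=\Psi(y,\theta)\geq0$ and $W(y)=O(1)$. Consequently,
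\begin{equation}
\Phi=O(1),\qquad y-2k\theta=O(1),\qquad s=\frac{2n}{4k-1}+O(1),\qquad D=\frac s2+O(1).\label{near}
\end{equation}
In particular, $n\leq2ks$. We shall show that $\Phi$ controls the degrees of $\Gb$, and then that $\Phi=0$.

Lemma \ref{spec} gives $\delta(s-D)+(\nu-1)^2\leq\nu s/2+O(\nu)$. Hence $\nu\leq s/2+O(1)$ and $\delta\leq s/8+O(1)$. So Lemma \ref{key} applies, with $\tau\leq s/2+O(1)$. Since $\gamma\geq2s$, we have $\gamma/(\gamma-D)\leq4/3+O(1/n)$. Thus (\ref{k2}) gives
\begin{equation}
\Phi\geq ks-\gamma+\delta\Bigl(\delta+\frac23(s-2\tau)-O(1)\Bigr).\label{boot}
\end{equation}
By (\ref{id}), $\gamma-ks\leq\Phi/\theta\leq\Phi$. So (\ref{boot}) shows that $\delta=O(1)$.

Next we claim that
\begin{equation}
\Sigma q+\Sigma(Az)=O(\Phi+\delta n).\label{small}
\end{equation}
Indeed, $\Sigma q=\langle g,(A-\theta I)g\rangle\leq\delta n$, and (\ref{k1}) gives $\langle x,Az\rangle\leq2\Phi+\Sigma q$. It remains to deal with the vertices $u$ for which $x_u<1/(20k)$. For such $u$ we have $\sum_v(1-A_{uv})x_v=\rho x_u\leq s/10$. Hence
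\[
q_u\geq\langle x,g\rangle-\frac s{10}-\theta\geq s-D-\frac s{10}\geq\frac s4,
\]
and so $(Az)_u\leq n\leq8kq_u$. Therefore $\Sigma(Az)\leq20k\langle x,Az\rangle+8k\,\Sigma q$, which proves (\ref{small}).

The degree vector of $\Gb$ is
\begin{equation}
A\jj=\theta g+q+Az.\label{deg}
\end{equation}
By (\ref{id}) and (\ref{small}), it follows that $2e(\Gb)\leq k\theta s+O(n)$. Now (\ref{edges}) gives $\nu=O(\sqrt n)$, so $\tau=O(\sqrt n)$. Returning to (\ref{boot}), we find that $\delta n=O(\Phi)$ and $|\gamma-ks|\leq\Phi$. Thus the left side of (\ref{small}) is $O(\Phi)$.

Let $S=\{u:g_u\geq1/2\}$, with indicator vector $\jj_S$. By (\ref{deg}),
\[
\theta\|g-\jj_S\|_1\leq2\theta\langle g,z\rangle\leq2\langle A\jj,z\rangle=2\,\Sigma(Az)=O(\Phi).
\]
Using (\ref{deg}) again, we obtain
\begin{equation}
\|A\jj-\theta\jj_S\|_1=O(\Phi),\qquad\bigl||S|-ks\bigr|=O(\Phi).\label{reg}
\end{equation}
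Let $\theta_0$ be an integer nearest to $\theta$. Degrees are integers and $|S|\geq n/3$, so $|\theta-\theta_0|=O(\Phi/n)$. Since $G$ is extremal, $y\geq y_{\theta_0+1}$, and hence $\Psi(y,\theta_0)\leq0$. By (\ref{near}),
\[
\Phi\leq\Psi(y,\theta)-\Psi(y,\theta_0)=(\theta-\theta_0)(y-k-k\theta-k\theta_0)=O(\Phi/n).
\]
So $\Phi=0$ for large $n$. By (\ref{reg}), $\Gb$ consists of a $\theta$-regular graph of order $ks$ and isolated vertices. As $\mu_k(\Gb)=\theta$, this regular graph has at least $k$ components, each of order at least $s$. Hence $G=K_{n,k,s}$.

It remains to find the best $s$. Let $k(s+1)\leq n$. For $t\in\{s-1,s\}$ we have $\Psi(n,t)\geq0$, and the roots of $\Psi(\cdot,t)$ have product $kt(t+1)\leq tn$. So the larger root is at least $n$ and the smaller one is at most $t$. It follows that $y_{s+1}-y_s$ has the same sign as $\Psi(y_s,s)=y_s-2ks$. This in turn has the same sign as
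\[
\Psi(2ks,s-1)=ks\bigl(2n-1-(4k-1)s\bigr).
\]
So $y_s$ is largest exactly for the stated values of $s$.
\end{proof}

\section{A lower bound on $f_{2,k+1}(n)$}

The construction replaces one of the $k+1$ cliques by a small set that is joined to all the other cliques.\medskip

\begin{proof}[Proof of Theorem \ref{lower}]
Let $p=k+2$. Take disjoint sets $C_1,\ldots,C_k$ of size $p$, a set $R$ of size $p(p-1)$, and one more point $w$. In total there are $N=(2k+1)p+1$ points. Let $V$ be the symmetric matrix of order $N$ with $V_{uv}=1$ if $u$ and $v$ lie in a common set $C_i\cup\{w\}$, and $V_{uv}=-1$ otherwise. The same rule defines the diagonal.

The vectors that are constant on each $C_i$, vanish elsewhere and sum to zero give the eigenvalue $2p$ with multiplicity $k-1$. The other nonzero eigenvalues of $V$ are those of its quotient matrix for the partition $(\bigcup C_i,R,\{w\})$, namely
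\[
\begin{pmatrix}(2-k)p&-p(p-1)&1\\-kp&-p(p-1)&-1\\kp&-p(p-1)&1\end{pmatrix}.
\]
The vector $(1/k,-1/p,1)$ is an eigenvector for $2p$. Computing the trace and the determinant, we see that the other two eigenvalues are $-a$ and $-b$, where $a\geq b>0$ and
\[
a+b=2kp+p-1,\qquad ab=2p(p-1)(k-1).
\]
The polynomial $(y-a)(y-b)$ takes the value $-2p(p-1)$ at $y=2kp$. Hence $a>2kp$, and so $b<(p-1)(k-1)/k=k-1/k$. It follows that $a>2kp+1+1/k$. Therefore
\[
a+2p>(2k+2)p+\frac{k+1}{k}>\frac{2k+2}{2k+1}\,N.
\]
Thus $c=(a+2p)/(2N)$ exceeds $(k+1)/(2k+1)$.

We pass to graphs by the doubling used in \cite{Nik15}. For $t\geq1$ and $n=2Nt$, let
\[
U=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\otimes V\otimes J_t.
\]
The row sums of $U$ are zero. So the nonzero eigenvalues of the $(0,1)$-matrices $(J\pm U)/2$ are $Nt$ and the nonzero eigenvalues of $\pm tV$. Let $G$ be the graph obtained from $(J-U)/2$ by setting the diagonal to zero. Then $\Gb$ is obtained in the same way from $(J+U)/2$. By Weyl's inequalities, clearing the diagonal lowers each eigenvalue by an amount between $0$ and $1$. Hence
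\[
\mu_2(G)\geq at-1,\quad\mu_{n-k+1}(G)\leq-2pt,\quad\mu_{k+1}(\Gb)\geq2pt-1,\quad\mu_n(\Gb)\leq-at.
\]
Since $(a+2p)t=cn$, the theorem follows.
\end{proof}

\section{Concluding remarks}

Theorems \ref{main} and \ref{ng} hold for all orders, but our proof of Theorem \ref{exact} needs $n$ to be large. For $k=1$ the exact maximum is known for every $n$, see \cite{ChWe25}.

\begin{problem}
For $k\geq2$, what is the least $n_0$ for which Theorem \ref{exact} holds?
\end{problem}

Our argument depends on the nonnegativity of the Perron vector of $G$, and we have not extended it to $f_{i,j}(n)$ with $i,j\geq2$. The first open family already behaves differently. Theorem \ref{lower} and the upper bound in \cite{Aga26} give, for $k\geq2$,
\[
\frac{k+1}{2k+1}<\lim_{n\to\infty}\frac{f_{2,k+1}(n)}{n}\leq\frac12\sqrt{1+\frac1k}.
\]
The two sides differ by $O(k^{-2})$. We do not claim that our construction is optimal.

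\begin{problem}
Determine $\lim_{n\to\infty}f_{2,k+1}(n)/n$ for $k\geq2$.
\end{problem}

\end{document}
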